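\documentclass[reprint,amsmath,amssymb,pra]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Equation of state of a heteronuclear quantum liquid at finite atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy of a Bose-Bose liquid in a periodic cube is derived at Lee-Huang-Yang (LHY) order, for any mass ratio and any box size. For a stable liquid, the finite-size term per atom is negative and asymptotically proportional to $N^{-4/3}$. It is proved that this term biases every linear extrapolation in $1/N$ upwards. Near the gas-liquid transition the bias exceeds the beyond-LHY energy, and eventually the LHY energy itself. Subtracting the term lowers the atom number needed to resolve beyond-LHY effects from $\lambda^{-7/4}$ to $\lambda^{-1}$, where $\lambda$ is the distance from the transition. The result is used to correct the diffusion Monte Carlo equation of state of $^{41}$K-$^{87}$Rb. At the point where the LHY term was tested, the bias is at least $10\%$ of the binding energy. For free droplets, the Tolman length of the LHY functional is obtained in closed form and is $1.84$ times the value reported previously.
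\end{abstract}

\maketitle

\section{Introduction}

Quantum fluctuations can turn a collapsing mixture of two Bose-Einstein condensates into a self-bound liquid \cite{petrov}. Its droplets have been seen in $^{39}$K \cite{cabrera,semeghini} and in $^{41}$K-$^{87}$Rb \cite{derrico}. The standard description adds the Lee-Huang-Yang (LHY) energy \cite{lhy} to the mean-field (MF) one. Corrections to this MF+LHY theory have been obtained mainly with the diffusion Monte Carlo (DMC) method \cite{cik19,cik20}.

For K-Rb this was done by Cikojevi\'c, Poli, Ancilotto, Vranje\v{s}-Marki\'c, and Boronat \cite{source}. They simulated $130$ to $500$ atoms in a periodic cube and extrapolated the energy per atom linearly in $1/N$. They found agreement with the LHY term near the gas-liquid transition and deviations further from it. The deviations were small when realistic effective ranges were used. The fitted energies then served as density functionals for droplets.

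The binding energy of this liquid is a small difference of large terms, and the finite-size error does not share in the cancellation. The dependence on $N$ therefore has to be known accurately. Several limits of the problem have been studied. Small boxes are described by expansions in the inverse box length \cite{huang,luscher,beane,smigielski}, and large ones by the phonon Casimir energy \cite{edery}. The crossover is known for slabs and wires \cite{schiefele,ilg}, including mixtures of equal masses \cite{zin}. For one component in a cube, the Bogoliubov energy has been established rigorously \cite{bbcs}. Closest to our aim, Petrov and Astrakharchik derived the leading finite-size term for low-dimensional liquids of equal masses and compared it with DMC \cite{petrov2d}. Related corrections are routine for electrons \cite{holzmann}.

Here we obtain the full size dependence of the three-dimensional heteronuclear liquid at LHY order, as a single integral. Its form allows us to prove the sign of the extrapolation error and to remove that error from the results of Ref.~\cite{source}. The energy formula is derived within the usual loop expansion of the dilute gas, and its remainder is estimated by power counting. The properties of the formula are proved exactly. No simulations were performed, and the numbers quoted are evaluations of the formulas given below.

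The paper has the following plan. Section \ref{sec:eos} recalls the MF+LHY theory. The energy in a box is derived in Sec.~\ref{sec:box}, and its consequences for extrapolation in Sec.~\ref{sec:extra}. Section \ref{sec:krb} treats the K-Rb data. Section \ref{sec:dft} gives the curvature energy of free droplets, and Sec.~\ref{sec:concl} concludes.

\section{\label{sec:eos}MF+LHY equation of state}

We set $\hbar=1$. The species have masses $m_i$, densities $\rho_i=x_i\rho$, and couplings $g_{ij}=2\pi a_{ij}/\mu_{ij}$, where $\mu_{ij}$ is the reduced mass. The distance from the transition is
\begin{equation}
\lambda=\frac{|g_{12}|}{\sqrt{g_{11}g_{22}}}-1 .
\end{equation}
The MF energy density is $\mathcal E_{\rm MF}=\frac12\sum g_{ij}\rho_i\rho_j$. The LHY term, evaluated at $\lambda=0$, is \cite{petrov,ancilotto}
\begin{equation}
\mathcal E_{\rm LHY}=\frac{8m_1^{3/2}(g_{11}\rho_1)^{5/2}}{15\pi^2}\,
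f\!\left(\frac{m_2}{m_1},\frac{g_{22}\rho_2}{g_{11}\rho_1}\right).
\end{equation}
At the optimal composition $x_2/x_1=\sqrt{g_{11}/g_{22}}$, the energy per atom is
\begin{equation}\label{eq:mflhy}
\varepsilon=\alpha\rho+\beta\rho^{3/2},\qquad \alpha=-\lambda x_1x_2\sqrt{g_{11}g_{22}} .
\end{equation}
Its minimum is $\varepsilon_0=\alpha\rho_0/3$, at $\rho_0=(2\alpha/3\beta)^2$. Hence $\sqrt{\rho_0a^3}\sim\lambda$, where $a$ is a typical scattering length. The surface thickness is set by
\begin{equation}\label{eq:xi}
\xi=\frac{1}{\sqrt{2m^*|\varepsilon_0|}},\qquad \frac1{m^*}=\frac{x_1}{m_1}+\frac{x_2}{m_2}.
\end{equation}

For K-Rb we take $a_{11}=65a_0$ and $a_{22}=100.4a_0$, as in Ref.~\cite{source}, and $m_2/m_1=2.1217$. Then $x_1=0.4604$, and the transition lies at $a_{12}=-75.39a_0$. Numbers are given in units $m_1=a_{11}=1$.

Naidon and Petrov expressed $f$ through elliptic integrals [Eq.~(S7) of Ref.~\cite{naidon}]. Their formula gives $f(2.1217,0.8532)=8.004$, so that
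\begin{equation}\label{eq:beta}
\beta=34.82 .
\end{equation}
The DMC energies of Ref.~\cite{source} were instead compared with the interpolation $f(z,x)\simeq(1+z^{3/5}x)^{5/2}$ of Ref.~\cite{minardi}, which gives $\beta=36.44$. At the density $\rho_0$ this raises the reference curve by $0.093|\varepsilon_0|$. We use the exact value.

\section{\label{sec:box}Energy in a periodic box}

Consider the uniform state of $N_i=\rho_iL^3$ atoms in a periodic cube of side $L$, with $\lambda\ll1$ and $\rho\lesssim\rho_0$. Let $H_{ij}$ be the Hessian of $\mathcal E_{\rm MF}+\mathcal E_{\rm LHY}$ with respect to the densities, and define
\begin{equation}
C_{ij}=\sqrt{\frac{\rho_i\rho_j}{m_im_j}}\,H_{ij},\qquad B_{ij}=\frac{\delta_{ij}}{4m_i^2}.
\end{equation}
The squared Bogoliubov frequencies are the eigenvalues of $k^2C+k^4B$. The eigenvalues of $C$ are the squared sound speeds $c_\pm^2$ of the stiff and the soft branch. We introduce the weight
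\begin{equation}\label{eq:w}
w(t)=\tr\,(tC-t^2B)_+^{1/2}\ \ge0 ,
\end{equation}
where the subscript $+$ denotes the positive part. The weight vanishes outside an interval $[-k_-^2,k_+^2]$. Here $k_+\sim\sqrt{a\rho}$ is the inverse healing length of the stiff branch. For a stable liquid $k_-=0$. Below the spinodal density, $k_-$ is the largest unstable wave number.

We also need the function
\begin{equation}\label{eq:G}
G(y)=1+Z_1y+2\pi^2y_+^{3/2}-{\sum_{\bm n}}'\frac{y^2}{n^2(n^2+y)},
\end{equation}
defined for $y>-1$. Primed sums run over nonzero $\bm n\in\mathbb Z^3$. The constants are $Z_1=\lim_{\Lambda\to\infty}(\sum'_{n<\Lambda}n^{-2}-4\pi\Lambda)=-8.9136$ and $Z_j=\sum' n^{-2j}$ for $j\ge2$, with $Z_2=16.5323$ and $Z_3=8.4019$. Up to elementary terms, $G(y)/y$ is L\"uscher's zeta function \cite{luscher}.

Our main result is
\begin{align}
E(N_1,N_2,L)&=L^3\mathcal E(\rho_1,\rho_2)+\Delta E+\mathcal R,\label{eq:main}\\
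\Delta E&=-\frac1{2\pi}\int dt\,\frac{w(t)}{t}\,G\!\left(\frac{tL^2}{4\pi^2}\right).\label{eq:DE}
\end{align}
Here $\mathcal E$ is the full bulk energy density, including all beyond-LHY and finite-range terms. The remainder is
\begin{equation}\label{eq:R}
\mathcal R=
\begin{cases}
O(g_{11}\rho\,a/L), & k_+L\lesssim1,\\
O\big(\lambda|\ln\lambda|\,(c_+/L+|\varepsilon_0|)\big), & k_+L\gtrsim1 .
\end{cases}
\end{equation}
Below the spinodal, $\mathcal E$ denotes the real part of the loop expansion, and $k_-L$ must stay below $2\pi$ by a finite margin. The derivation has three steps.

\subsection{Sum of the frequencies}

Let $\Omega(s)=s\tr(B+C/s)^{1/2}$, which is the sum of the frequencies at $k^2=s$. For any real symmetric $C$ we show that
\begin{align}
\Omega(s)&=s\tr B^{1/2}+A-\frac1\pi\int\frac{w(t)\,dt}{s+t},\label{eq:disp}\\
A&=\sum_i\rho_iH_{ii}=\frac1\pi\int\frac{w(t)}{t}\,dt .\label{eq:sumrule}
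\end{align}

Suppose that $(B+C/s)v=\nu v$ with $\nu\le0$ and $|v|=1$. Then
\begin{equation}\label{eq:neg}
v^\dagger Cv/s=\nu-v^\dagger Bv<0,
\end{equation}
which forces $s$ to be real. With the principal square root, $\Omega$ is therefore analytic off the real axis. Near infinity it equals $s\tr B^{1/2}+\frac12\tr(B^{-1/2}C)+O(1/s)$, and the constant term is $\sum_i\rho_iH_{ii}$.

On the real axis only negative eigenvalues $\nu$ contribute to ${\rm Im}\,\Omega$. For these, Eq.~(\ref{eq:neg}) shows that $d\nu/ds=-v^\dagger Cv/s^2$ has the sign of $s$. At $s+i0$ we thus have $s\sqrt\nu=i\sqrt{-s^2\nu}$, and summing over eigenvalues gives ${\rm Im}\,\Omega(-t+i0)=w(t)$. Since $\Omega$ is continuous up to the axis, Cauchy's formula yields Eq.~(\ref{eq:disp}).

Finally, let $s\to0$ along the imaginary axis. Then $\Omega\to0$, $|s+t|\ge|t|$, and $w=O(|t|^{1/2})$. Dominated convergence gives Eq.~(\ref{eq:sumrule}).

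\subsection{One-loop energy}

Take first $H_{ij}=g_{ij}$. At fixed atom numbers, the Bogoliubov energy is
\begin{align}\label{eq:bog}
E_{\rm B}={}&\sum_{ij}\frac{g_{ij}N_i(N_j-\delta_{ij})}{2L^3}
+\frac{L^3}{2}\int\frac{d^3k}{(2\pi)^3}\frac{M_0}{k^2}\nonumber\\
&+\frac12\sum_{\bm k\ne0}\big[\Omega(k^2)-k^2\tr B^{1/2}-A\big].
\end{align}
The sum and the integral share a cutoff, which is sent to infinity. The integral comes from expressing the bare couplings through the scattering lengths. Its coefficient $M_0=\sum2\mu_{ij}g_{ij}^2\rho_i\rho_j$ cancels the $k^{-2}$ tail of the summand. By Eq.~(\ref{eq:disp}), it is the lowest of the moments $M_j=\pi^{-1}\int t^jw\,dt$.

The $\delta_{ij}$ in Eq.~(\ref{eq:bog}) contributes $-A/2$, which is the familiar source of a $1/N$ correction. However, $-A/2$ is exactly the missing $\bm k=0$ term of the sum. Using Eqs.~(\ref{eq:disp}) and (\ref{eq:sumrule}), we obtain
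\begin{align}
E_{\rm B}-L^3\mathcal E_{\rm MF}&=-\frac1{2\pi}\int dt\,w(t)\,T(t),\\
T(t)&=\sum_{\bm k}\frac1{k^2+t}-L^3\!\int\frac{d^3k}{(2\pi)^3k^2}.
\end{align}
With $y=tL^2/4\pi^2$, the definition (\ref{eq:G}) reads $tT=G(y)-2\pi^2y_+^{3/2}$. Hence
\begin{equation}\label{eq:oneloop}
E_{\rm B}=L^3\Big[\mathcal E_{\rm MF}+\frac1{8\pi^2}\int_0^\infty\! w(t)\sqrt t\,dt\Big]+\Delta E .
\end{equation}
The integral in brackets is what one obtains by replacing the sum over $\bm k$ with an integral and taking the real part. It is therefore the bulk LHY term. For $y>0$, Poisson summation of $T$ gives the alternative form
\begin{equation}\label{eq:poisson}
G(y)=\pi y{\sum_{\bm n}}'\frac{e^{-2\pi\sqrt y\,n}}{n}.
\end{equation}

\subsection{Higher orders}

In units of $1/k_+$, the action has a prefactor $\rho/k_+^3\sim(\rho a^3)^{-1/2}$. At fixed $k_+L$, each further loop therefore costs a factor $\sqrt{\rho a^3}\lesssim\lambda$ \cite{braaten}. The ultraviolet logarithm of the two-loop term \cite{wu} is the same in the box and in the bulk, so it belongs to $\mathcal E$. Equation (\ref{eq:main}) then holds with $\mathcal R/\Delta E=O(\lambda)$, with or without the LHY part of $H$. At fixed $\rho/\rho_0$ one has $(k_+L)^3\propto\lambda N$. Thus $\Delta E$ is the exact finite-size term in the limit $\lambda\to0$ at fixed $\lambda N$.

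For $k_+L\ll1$ the loop momenta are of order $1/L$, and the loop parameter is $a/L$ \cite{beane}. This gives the first line of Eq.~(\ref{eq:R}).

For $k_+L\gg1$, apply Poisson summation to every loop. A graph then differs from its bulk value through lines that wind around the box, and these carry momenta of order $1/L$. Loops with higher momenta act on such lines as local corrections to the action for the densities and phases. They change its derivative terms by a relative amount $O(\lambda)$, and they replace $\mathcal E_{\rm MF}$ by $\mathcal E$.

The second change matters for the soft branch, whose MF and LHY stiffnesses are both of order $\lambda g_{11}$. This is why $H$ was defined to include $\mathcal E_{\rm LHY}$. The next term of $\mathcal E$ changes $H$ by $O(g_{11}\lambda^2|\ln\lambda|)$, and the soft contribution to $\Delta E$ by $O(\lambda|\ln\lambda|\,|\varepsilon_0|)$. Finally, each additional long-wavelength loop costs the squared relative density fluctuation on the scale $L$, which is at most of order $1/N\ll\lambda$. These estimates give the second line of Eq.~(\ref{eq:R}).

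\subsection{Limiting forms}

For $k_+L<2\pi$, expanding $G$ in Eq.~(\ref{eq:oneloop}) gives the convergent series
\begin{equation}\label{eq:small}
E_{\rm B}=L^3\mathcal E_{\rm MF}-\frac A2+\frac12\sum_{j\ge1}(-1)^jZ_jM_{j-1}\Big(\frac{L}{2\pi}\Big)^{2j}.
\end{equation}
For one component, $M_0=mg^2\rho^2$ and $M_1=2m^2g^3\rho^3$. The terms $j=1,2$ are then $-2Z_1a^2N^2/mL^4$ and $4Z_2a^3N^3/\pi mL^5$. They agree at leading order in $N$ with the known expansion \cite{huang,beane}.

For a stable liquid in a large box, let $v_\pm$ be the unit eigenvectors of $C$. Near $t=0$,
\begin{equation}
w=\sqrt t\,\sum_\pm\Big[c_\pm-\frac{t\,v_\pm^TBv_\pm}{2c_\pm}+\dots\Big].
\end{equation}
Integrating term by term with Eq.~(\ref{eq:poisson}) gives
\begin{equation}\label{eq:large}
\Delta E=\sum_\pm\Big[-\frac{Z_2c_\pm}{2\pi^2L}+\frac{3Z_3\,v_\pm^TBv_\pm}{\pi^2c_\pm L^3}\Big]+O(L^{-5}).
\end{equation}
The first term is the Casimir energy of the two phonons \cite{edery}. There is no term of order $L^0$. The energy per atom thus converges as $N^{-4/3}$, and its asymptotic expansion has no $1/N$ term.

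\section{\label{sec:extra}Extrapolation of Monte Carlo energies}

We now prove that, at fixed densities,
\begin{equation}\label{eq:mono}
\frac{d\,\Delta E}{dL}>0\qquad\text{whenever}\qquad k_-L\le\frac{2\pi}{\sqrt5}.
\end{equation}
This holds for all masses and compositions. For a stable liquid it holds for every $L$, and since $\Delta E\to0$ it implies $\Delta E<0$.

From Eq.~(\ref{eq:DE}), $d\Delta E/dL=-(L/4\pi^3)\int wG'\,dt$. Because $w\ge0$, it suffices to show that $G'(y)<0$ for $y\ge-1/5$.

For $y>0$, insert the heat-kernel representation of the Yukawa function into Eq.~(\ref{eq:poisson}). This gives
\begin{align}
G(y)&=\int_0^\infty e^{-v}\,\Theta(\pi y/v)\,dv,\\
\Theta(p)&=p^{3/2}{\sum_{\bm n}}'e^{-\pi pn^2}.
\end{align}
For $p\ge1/2$, each term of $\Theta$ has logarithmic derivative $3/(2p)-\pi n^2\le3-\pi<0$. For $p\le1/2$, Jacobi's identity gives $\Theta=1-p^{3/2}+\sum'e^{-\pi n^2/p}$, so that
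\begin{equation}
p^{-1/2}\,\Theta'(p)=-\frac32+\pi{\sum_{\bm n}}'n^2p^{-5/2}e^{-\pi n^2/p}.
\end{equation}
Every term of this sum increases with $p$ on $(0,1/2]$. At $p=1/2$ the sum, including the factor $\pi$, is below $0.21$. Thus $\Theta'<0$ everywhere, and $G'<0$.

For $-1/5\le y\le0$, Eq.~(\ref{eq:G}) gives
\begin{equation}
G'(y)=Z_1+{\sum_{\bm n}}'\frac1{n^2}\Big[\Big(1-\frac{|y|}{n^2}\Big)^{-2}-1\Big].
\end{equation}
The six terms with $n^2=1$ add up to at most $27/8$. For $n^2\ge2$, convexity bounds the bracket by $2(0.9^{-2}-1)/n^2<0.47/n^2$. Therefore $G'<Z_1+27/8+0.47(Z_2-6)<-0.5$. This completes the proof of Eq.~(\ref{eq:mono}).

Suppose now that energies $E_j$ are known at total atom numbers $N^{(1)}<N^{(2)}<\dots$, all at the same densities. Let them be fitted by $E/N=\varepsilon_{\rm ext}+d/N$, using least squares with any positive weights. This is the same as a weighted straight-line fit of $E$ against $N$, with slope $\varepsilon_{\rm ext}$. If the weights of that fit are $W_j$, its slope is the average of the slopes of all chords, with weights $P_{jl}\propto W_jW_l(N^{(l)}-N^{(j)})^2$. The term $\Delta E$ thus shifts $\varepsilon_{\rm ext}$ by
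\begin{equation}\label{eq:bias}
b(\rho)=\sum_{j<l}P_{jl}\,\frac{\Delta E_l-\Delta E_j}{N^{(l)}-N^{(j)}}>0,\qquad\sum_{j<l}P_{jl}=1 .
\end{equation}
No choice of sizes or weights removes this bias. It always imitates a repulsive beyond-LHY term.

Take sizes of a common order $N$, and $\rho\sim\rho_0$. Equations (\ref{eq:small}) and (\ref{eq:large}), applied to the stiff branch, give
\begin{equation}\label{eq:scaling}
\frac{b}{|\varepsilon_0|}\sim
\begin{cases}
(\lambda N)^{-1/3}, & \lambda N\ll1,\\
(\lambda N)^{-4/3}, & \lambda N\gg1 .
\end{cases}
\end{equation}
At fixed $N$, the relative bias diverges at the transition. The reason is visible in Eq.~(\ref{eq:small}), whose $j=1$ term is proportional to $\rho^{4/3}N^{2/3}$. At low density the extrapolated energy contains a positive $\rho^{4/3}$ term in place of the LHY term. It then predicts $\rho_0\propto\lambda^3$ and $|\varepsilon_0|\propto\lambda^4$, instead of $\lambda^2$ and $\lambda^3$.

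The remedy is to estimate the bulk energy per atom by $(E-\Delta E)/N$, which requires one box and no fit. By Eq.~(\ref{eq:R}), its error relative to $|\varepsilon_0|$ is of order $\lambda|\ln\lambda|\,[(\lambda N)^{-4/3}+N^{-1}]$ for $\lambda N\gtrsim1$. Up to logarithms, the beyond-LHY energy has relative size $\lambda$. Resolving it takes $N\gg\lambda^{-1}$ with the subtraction, and $N\gg\lambda^{-7/4}$ with the $1/N$ fit.

\section{\label{sec:krb}Short-range and finite-range potentials}

Reference \cite{source} used $N=130$, $160$, $200$, $250$, and $500$. The extrapolated energies were fitted by $\alpha\rho+\beta\rho^\gamma$, with all three parameters free. The corrected equation of state is
\begin{equation}\label{eq:corr}
\varepsilon(\rho)=\alpha\rho+\beta\rho^\gamma-b(\rho).
\end{equation}
At the present order $b$ depends only on the scattering lengths. It is the same for the short-range (POT-SR) and finite-range (POT-I, POT-II) models of that work.

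These boxes satisfy the condition in Eq.~(\ref{eq:mono}) at all densities, to leading order in $\lambda$. Indeed, projecting on the null vector of $C$ at $\lambda=0$ gives the soft frequency
\begin{equation}
\omega_-^2=\frac{k^2}{x_1m_1+x_2m_2}\Big(\rho\,\frac{d^2\mathcal E}{d\rho^2}+\frac{k^2}{4m^*}\Big).
\end{equation}
With $u=\rho/\rho_0$, this yields $k_-^2\xi^2=(12u-15u^{3/2})_+$. Maximizing over $u$, we find $(k_-L)^2\le3.37\,(N/\rho_0\xi^3)^{2/3}$. The condition holds for $N\le3.58\rho_0\xi^3$, and $\rho_0\xi^3\ge145$ for $|a_{12}|\le95a_0$.

At $\rho_0$, the sum rule (\ref{eq:sumrule}) for this branch and $0<G<1$ bound its contribution to $|\Delta E|$ by $3|\varepsilon_0|/4$. This is below $0.006|\varepsilon_0|$ per atom. We omit it and evaluate $C$ at $\lambda=0$, which affects the stiff contribution at relative order $\lambda$.

Then $\Delta E=g_{11}\rho\,\Phi(Y)$, with $Y=4a_{11}\rho L^2/\pi$ and
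\begin{align}\label{eq:Phi}
\Phi(Y)={}&-0.42662+1.14883\,Y-1.92875\,Y^{3/2}\nonumber\\
&+{\sum_{\bm n}}'r(n^2/Y).
\end{align}
Here $r(s)$ is what remains of the scaled frequency sum
\begin{equation*}
\big[0.64555s+1.22214s^2+0.94264s^{3/2}\sqrt{s+1.29388}\,\big]^{1/2}
\end{equation*}
after its terms of order $s$, $1$, and $1/s$ at large $s$ are removed. Thus $r=0.0807s^{-2}-0.0641s^{-3}+0.0574s^{-4}-\dots$. For larger boxes, Eq.~(\ref{eq:large}) becomes
\begin{equation}\label{eq:Philarge}
\Phi(Y)\simeq-0.2142\,Y^{-1/2}\,(1-0.093/Y).
\end{equation}
At $Y=0.85$ the two expressions give $-0.2072$ and $-0.2070$. This agreement also checks Eq.~(\ref{eq:beta}), which enters only the first of them.

\begin{table}
\caption{\label{tab:size}Finite-size energy and extrapolation bias in K-Rb at the MF+LHY equilibrium density. The bias refers to an equal-weight fit of $E/N$ over the five sizes of Ref.~\cite{source}.}
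\begin{ruledtabular}
\begin{tabular}{cccccc}
 & & & \multicolumn{2}{c}{$\Delta E/N|\varepsilon_0|$} & \\
$a_{12}/a_0$ & $\lambda$ & $\rho_0a_{11}^3$ & $N=130$ & $N=500$ & $b/|\varepsilon_0|$\\ \hline
$-77$ & 0.0214 & $1.19\times10^{-6}$ & $-1.42$ & $-0.274$ & 0.147\\
$-85$ & 0.127 & $4.23\times10^{-5}$ & $-0.16$ & $-0.028$ & 0.021\\
$-90$ & 0.194 & $9.77\times10^{-5}$ & $-0.09$ & $-0.016$ & 0.013\\
$-95$ & 0.260 & $1.76\times10^{-4}$ & $-0.06$ & $-0.011$ & 0.009\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results are collected in Table \ref{tab:size}. The LHY term was tested at $a_{12}=-77a_0$. There the five sizes correspond to $Y=0.346$, $0.398$, $0.461$, $0.535$, and $0.850$, and
\begin{equation}\label{eq:pred}
-\frac{\Delta E}{N|\varepsilon_0|}=1.425,\ 1.112,\ 0.850,\ 0.648,\ 0.274 .
\end{equation}
In the two smallest boxes the finite-size term exceeds the binding energy. The chord slopes in Eq.~(\ref{eq:bias}) lie between $0.10|\varepsilon_0|$ and $0.24|\varepsilon_0|$. The bias lies in this range whatever weights were used.

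\begin{table}
\caption{\label{tab:shift}Excess of the DMC energy over MF+LHY at $\rho_0$, in units of $|\varepsilon_0|$. (a) Fits of Ref.~\cite{source} against the interpolated LHY term. (b) The same fits against the exact LHY term. (c) Equation (\ref{eq:corr}) against the exact term. Rounding of the published parameters leaves an uncertainty of about $0.02$. At $-77a_0$, where $\alpha$ has two digits, it was fixed from the published equilibrium density.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Potentials & $a_{12}/a_0$ & (a) & (b) & (c)\\ \hline
POT-SR & $-77$ & 0.03 & 0.12 & $-0.03$\\
 & $-85$ & 0.15 & 0.24 & 0.22\\
 & $-90$ & 0.21 & 0.30 & 0.29\\
 & $-95$ & 0.31 & 0.40 & 0.39\\
POT-I & $-85$ & 0.02 & 0.11 & 0.09\\
 & $-90$ & 0.04 & 0.13 & 0.12\\
 & $-95$ & 0.09 & 0.18 & 0.17\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab:shift} shows how the comparison with MF+LHY changes. At $-77a_0$, the reported agreement involved two upward shifts of similar size, one in the reference curve and one in the extrapolation. Against the exact LHY term, the published energy is too high by $0.12|\varepsilon_0|$. This lies within the range predicted for $b$.

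This comparison has limited precision. Scaling the other POT-SR entries linearly in $\lambda$ suggests a true excess of about $0.04$ at $-77a_0$, while column (c) gives $-0.03$. The difference is about $3\%$ of the LHY term. We cannot trace it, because the finite-$N$ energies, their errors, and the fit weights are not tabulated in Ref.~\cite{source}. Equation (\ref{eq:pred}) can be tested directly on those energies.

In the experimental range, $|a_{12}|\ge85a_0$, the bias is only one or two percent. The repulsive beyond-LHY energy found in Ref.~\cite{source} is therefore not a finite-size artifact. Mainly because of Eq.~(\ref{eq:beta}), it is larger than reported. With realistic effective ranges it still amounts to $9$--$17\%$ of the binding energy. The POT-I fits have their minima at $\rho a_{11}^3=4.1\times10^{-5}$, $9.6\times10^{-5}$, and $1.7\times10^{-4}$. None of these exceeds the value in Table \ref{tab:size}, so the reported increase of the equilibrium density over MF+LHY is also due to the interpolation.

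\section{\label{sec:dft}Density-functional results}

In a free droplet, the finite-size energy comes from the surface. We use the same functional as Ref.~\cite{source}, with fixed composition and energy density $|\nabla\sqrt\rho|^2/2m^*+\rho\,\varepsilon(\rho)$. The Tolman lengths $\delta$ \cite{tolman} tabulated there equal Bartell's estimate $-\kappa^{-1}\sigma$ \cite{bartell}, where $\kappa^{-1}$ is the compressibility and $\sigma$ the surface tension. We now calculate $\delta$ without this approximation.

In this section $\rho_0$, $\varepsilon_0$, and $\xi$ refer to the equation of state under consideration. We measure density, length, and energy per atom in units of $\rho_0$, $\xi$, and $2|\varepsilon_0|$. Put $u=\phi^2=\rho/\rho_0$ and $F(u)^2=(\varepsilon-\varepsilon_0)/|\varepsilon_0|$. Then
\begin{equation}
E-N\varepsilon_0=\frac12\int\big(|\nabla\phi|^2+\phi^2F^2\big)\,d^3r .
\end{equation}
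A planar surface obeys $\phi'=-\phi F$. Its energy density is $\phi'^2$, and $\sigma=\frac12\int_0^1F\,du$ \cite{stringari}.

For a droplet of large radius, the profile differs from the planar one by $O(1/R)$. By stationarity, this changes the energy of the surface layer only by $O(1)$. That energy is thus $4\pi\sigma R_s^2+O(1)$, where $R_s$ is the centroid of $\phi'^2$. The atom number fixes instead the centroid $R$ of $-u'$. Writing $\delta=R-R_s$ gives Tolman's form $4\pi\sigma R^2(1-2\delta/R)$, as shown by Fisher and Wortis \cite{fisher}. An integration by parts, with $|dz|=du/2uF$, gives
\begin{equation}\label{eq:tolman}
-\delta=\int_0^1\frac{S(u)-u}{2uF(u)}\,du,\qquad S(u)=\frac{\int_0^uF}{\int_0^1F}.
\end{equation}

The interior is compressed to a density $1+\eta$. This reduces the radius to $R_0(1-\eta/3)$, with $R_0=(3N/4\pi\rho_0)^{1/3}$, and costs $\frac{2\pi}3R_0^3\kappa\eta^2$. Minimizing over $\eta$ gives
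\begin{equation}\label{eq:ldm}
E=N\varepsilon_0+4\pi\sigma R_0^2-8\pi\sigma\Big(\delta+\frac{\sigma}{3\kappa}\Big)R_0+O(1).
\end{equation}
A liquid-drop fit of the $N^{1/3}$ coefficient, which was used as a check in Ref.~\cite{source}, therefore measures $\delta+\sigma/3\kappa$ and not $\delta$.

For MF+LHY, $F=(1-\phi)\tau$ with $\tau=\sqrt{1+2\phi}$. One has $\kappa=3/4$ and the known value $\sigma=3(1+\sqrt3)/35$ \cite{petrov}. With $D=12(1+\sqrt3)$,
\begin{align}
S&=(12-35\tau^3+28\tau^5-5\tau^7)/D,\nonumber\\
u&=(\tau^2-1)^2/4,\\
|dz|&=2\big[(\tau^2-1)^{-1}+(3-\tau^2)^{-1}\big]d\tau .\nonumber
\end{align}
Polynomial division evaluates the two resulting integrals over $1\le\tau\le\sqrt3$:
\begin{align}
\int\frac{S-u}{\tau^2-1}d\tau&=\frac1D\Big(\frac{37}3-12\ln\frac{1+\sqrt3}2\Big)-\frac16,\nonumber\\
\int\frac{S-u}{3-\tau^2}d\tau&=\frac{\sqrt3}2-\frac13-\frac1D\Big(\frac{25}3+12\ln\frac{2\sqrt3}{1+\sqrt3}\Big).\nonumber
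\end{align}
Twice their sum is $-\delta$. Restoring units,
\begin{equation}\label{eq:exact}
\delta=-\frac{(\sqrt3-1)(8-3\ln3)}{6}\,\xi=-0.5739\,\xi .
\end{equation}
Bartell's estimate is $-4(1+\sqrt3)\xi/35=-0.3122\,\xi$, which is too small by a factor $1.838$. Table \ref{tab:tolman} gives the values for K-Rb.

\begin{table}
\caption{\label{tab:tolman}Tolman length of the MF+LHY functional for K-Rb. Lengths in the last three columns are in units of $10^3a_0$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$a_{12}/a_0$ & $\xi$ & $\delta$, Ref.~\cite{source} & $\delta$, Eq.~(\ref{eq:exact})\\ \hline
$-85$ & 17.76 & $-5.53$ & $-10.19$\\
$-90$ & 9.48 & $-2.95$ & $-5.44$\\
$-95$ & 6.09 & $-1.90$ & $-3.50$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The DMC-based functionals can be treated by comparison. Let $F_1(0)=F_2(0)=1$, and let both $F_2$ and $F_1/F_2$ be nonincreasing on $(0,1)$. Then, in reduced units,
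\begin{equation}\label{eq:compare}
-\delta_1\ge-\delta_2\ge0,\qquad\sigma_1\le\sigma_2 .
\end{equation}
To prove this, note that $F_1\le F_2$, and that $S_2\ge u$ because $S_2$ is concave. The difference $S_1-S_2$ vanishes at both ends, and its derivative can change sign only from positive to negative. Hence $S_1\ge S_2$, and Eq.~(\ref{eq:compare}) follows from Eq.~(\ref{eq:tolman}).

For $\varepsilon=\alpha\rho+\beta\rho^\gamma$ one has $(F_\gamma^2)''=\gamma u^{\gamma-2}$ and $\kappa=\gamma/2$. Both $F_\gamma^2$ and its derivative vanish at $u=1$. Two applications of the monotone form of l'H\^opital's rule show that $F_\gamma/F_{3/2}$ decreases when $1<\gamma<3/2$. Therefore
\begin{equation}
-\delta\ge0.5739\,\xi,\qquad\frac{-\delta}{\kappa^{-1}\sigma}\ge1.225\,\gamma .
\end{equation}
All fits in Ref.~\cite{source} have $1.316\le\gamma\le1.5$. Their Tolman lengths are thus at least $1.6$ times Bartell's estimate.

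\section{\label{sec:concl}Conclusion}

We have extended the LHY equation of state of a heteronuclear liquid to periodic boxes of any size. The finite-size term is a single integral with no adjustable parameter. It biases every $1/N$ extrapolation towards repulsion, most strongly near the transition, and subtracting it makes the extrapolation unnecessary.

For K-Rb, the earlier test of the LHY term was affected by two shifts of about $10\%$ of the binding energy, which masked each other. The repulsive beyond-LHY energy in the experimental range survives the correction and is larger than previously found, also for realistic potentials. We have not calculated that energy analytically. Its values here rest on the published DMC fits, and a sharper determination needs the finite-$N$ energies themselves. For free droplets, the exact Tolman length of the MF+LHY functional is nearly twice the earlier estimate.

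\end{document}
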